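# A short proof of the viscosity-uniform stability of Riemann shocks of scalar balance laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blochas and Rodrigues proved that viscous regularizations of stable Riemann shocks of scalar balance laws are asymptotically orbitally stable, uniformly in the viscosity and at the exact inviscid rate. Their proof uses Evans functions and pointwise Green function bounds. We prove the full theorem by applying one elementary maximum principle twice: first to the total flux, then to the gradient. The same argument covers nonlinear viscosities.

## 1. The theorem

Let $f,g\in C^\infty(\mathbb R)$ and consider

$$u_t+f(u)_x=\varepsilon u_{xx}+g(u),\qquad t>0,\ x\in\mathbb R. \tag{1}$$

Fix states $u_-\neq u_+$ and a speed $\sigma_0$, and put $F(s)=f(s)-f(u_-)-\sigma_0(s-u_-)$. The hypotheses are those of [BR].

* **Strictly entropic shock.** We have $F(u_\pm)=0$, and $(u_+-u_-)F>0$ strictly between $u_-$ and $u_+$. Moreover $\theta_-:=F'(u_-)>0$ and $\theta_+:=-F'(u_+)>0$.
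* **Stable end states.** We have $g(u_\pm)=0$ and $g'(u_\pm)<0$. We set $\omega=\min_\pm|g'(u_\pm)|$.

The flux need not be convex and the shock need not be weak.

Let $U_0$ solve $U_0'=F(U_0)$ with $U_0(0)=(u_-+u_+)/2$. Since $u_\pm$ are simple zeros of $F$, integrating $dx=dU_0/F(U_0)$ gives

$$|U_0(x)-u_\pm|\asymp|U_0'(x)|\asymp e^{-\theta_\pm|x|}\qquad(\pm x\ge0). \tag{2}$$

Here $\asymp$ means that the ratio lies between two positive constants.

Fix any $\alpha_\pm\in(0,\theta_\pm)$. The viscous waves $U_\varepsilon((x-\sigma_\varepsilon t)/\varepsilon)$ of [BR, Proposition 1] are defined, for small $\varepsilon$ and some constant $K$, by

$$U_\varepsilon''=(f'(U_\varepsilon)-\sigma_\varepsilon)U_\varepsilon'-\varepsilon g(U_\varepsilon),\qquad U_\varepsilon(0)=U_0(0), \tag{3}$$

$$|\sigma_\varepsilon-\sigma_0|\le K\varepsilon,\qquad |U_\varepsilon-U_0|+|U_\varepsilon'-U_0'|\le K\varepsilon e^{-\alpha_\pm|x|}\quad(\pm x\ge0). \tag{4}$$

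We construct such waves in Section 2. The stability proof applies to every family satisfying (3)–(4).

Let $BUC^k$ be the space of functions whose derivatives of order at most $k$ are bounded and uniformly continuous. The multiscale norm of [BR] is

$$\|v\|_{\varepsilon,\theta}=\left\|\frac{v}{1+e^{-\theta|x|/\varepsilon}}\right\|_\infty+\left\|\frac{v'}{1+\varepsilon^{-1}e^{-\theta|x|/\varepsilon}}\right\|_\infty .$$

**Theorem 1.** *Let $0<\theta\le\min(\alpha_-,\alpha_+)$. There are $\varepsilon_0,\delta,C>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, $\psi_0\in\mathbb R$, and $v_0\in BUC^1$ with $\|v_0\|_{\varepsilon,\theta}\le\delta$. Then the solution of (1) with*

$$u(0,x+\psi_0)=U_\varepsilon(x/\varepsilon)+v_0(x)$$

*is global and belongs to $BUC^0([0,\infty);BUC^1)\cap C^\infty((0,\infty);BUC^\infty)$. There are $\psi\in C^1([0,\infty))$ with $\psi(0)=\psi_0$, and $\psi_\infty\in\mathbb R$, such that for all $t\geq0$*

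$$\|u(t,\cdot+\psi(t))-U_\varepsilon(\cdot/\varepsilon)\|_{\varepsilon,\theta}+|\psi'(t)-\sigma_\varepsilon|\le C\|v_0\|_{\varepsilon,\theta}\,e^{-\omega t}, \tag{5}$$

$$|\psi_\infty-\psi_0|\le C\|v_0\|_{\varepsilon,\theta},\qquad|\psi(t)-\psi_\infty-\sigma_\varepsilon t|\le C\|v_0\|_{\varepsilon,\theta}\,e^{-\omega t}. \tag{6}$$

This is the main theorem of [BR], Theorem 2 in the arXiv version, whose numbering we follow. We write the translations so that $\psi$ is the shock position. The arXiv statement prints them with the opposite sign, which the case $v_0=0$ shows to be a misprint.

### Previous work

Duchêne and Rodrigues [DR] proved the inviscid version of Theorem 1. For fixed $\varepsilon$, stability follows from the classical theory of fronts [Sa], but with constants that degenerate as $\varepsilon\to0$.

The uniform result is due to Blochas and Rodrigues [BR], and to our knowledge theirs is the only previous proof. It conjugates the spectral problem to constant coefficients at bounded and at high frequencies, and studies the Evans function. It then derives pointwise Green function bounds by contour deformation, following [ZH], and extracts a phase from the Green function. A Duhamel argument, combined with a maximum principle outside the shock layer, closes the estimates.

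### What is new

The proof below uses no spectral theory and no estimate on the linearized evolution. Its only external input is local well-posedness for semilinear heat equations.

The key is identity (10). In the variables $(t/\varepsilon,x/\varepsilon)$, the total flux $J=F(u)-u_x$ solves a drift–diffusion equation with right-hand side

$$\varepsilon\big(g'(u)J+H(u)\big),\qquad H=F'g-Fg'.$$

Every term carries a factor $\varepsilon$, which gives uniformity. The Wronskian $H$ has double zeros at $u_\pm$, which gives the exact rate $\omega$. Once the flux is controlled, the phase is controlled by a first-order ODE in $t$, and the perturbation by a first-order ODE in $x$.

There are two by-products. The exponent $\theta$ may be arbitrarily close to $\min(\theta_-,\theta_+)$, whereas [BR] takes it sufficiently small. The proof also extends to viscosities $\varepsilon(D(u)u_x)_x$; quasilinear regularizations are left open in [BR, §1.3]. This extension is given in Section 5 and is not needed for Theorem 1.

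Several ingredients have precedents:

* For $g=0$, the variables $(u,f(u)-u_x)$ appear in [BB] and in the study of viscous shock formation; see [BCS, §4].
* Shifts defined by an ODE or by a localized average are standard; see [KV, Z].
* Weights that are functions of the profile are used for nonconvex fluxes in [MN].
* A two-scale maximum principle for the gradient, outside the layer, appears in [BR, §5.1].

Constants $c,C$, and those implicit in $O(\cdot)$, never depend on $\varepsilon$, on time, or on the data.

## 2. Existence of the waves

We look for $U_\varepsilon'=P(U_\varepsilon)$, with $P=FQ$ and $Q$ close to $1$.

Let $I$ be the closed interval with endpoints $u_\pm$. The function $G=g/F$ extends continuously to $I$. For $k\in C(I)$ with mean value $\langle k\rangle$, set

$$\mathcal Tk(s)=\frac1{F(s)}\int_{u_-}^s\big(k-\langle k\rangle\big).$$

The integral is a $C^1$ function of $s$ that vanishes at both endpoints and has derivative at most $2\|k\|_\infty$ in absolute value. The only zeros of $F$ in $I$ are the simple zeros $u_\pm$. Hence $\mathcal T$ is a bounded operator on $C(I)$.

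For small $\varepsilon$, the map $Q\mapsto1-\varepsilon\mathcal T(G/Q)$ is therefore a contraction of the ball $\|Q-1\|_\infty\le\frac12$. Its fixed point satisfies $Q=1+O(\varepsilon)$. Put $\sigma_\varepsilon=\sigma_0-\varepsilon\langle G/Q\rangle$. Then $P=FQ$ is $C^1$, and

$$P'=f'-\sigma_\varepsilon-\varepsilon g/P\qquad\text{in the interior of }I.$$

Solve $\xi'=Q(U_0(\xi))$ with $\xi(0)=0$, and set $U_\varepsilon=U_0\circ\xi$. Then $U_\varepsilon'=P(U_\varepsilon)$, and differentiating gives (3). Since $\xi'=1+O(\varepsilon)$ and $|U_0''|\le C|U_0'|$, the mean value theorem and (2) give

$$|U_\varepsilon-U_0|+|U_\varepsilon'-U_0'|\le C\varepsilon(1+|x|)\,e^{-(1-C\varepsilon)\theta_\pm|x|}\qquad(\pm x\ge0).$$

This implies (4) for small $\varepsilon$.

## 3. A maximum principle

Put

$$\rho(x)=e^{-\theta|x|},\qquad E(t)=e^{-\varepsilon\omega t}.$$

The next lemma says that a source localized in the layer causes no loss in $\varepsilon$, although the damping is only of size $\varepsilon$.

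**Lemma 2.** *There are $\eta_0,C>0$ with the following property. Let $\mathcal L=\partial_t+b\,\partial_x-\partial_x^2$ on $[0,T]\times\mathbb R$, where $|b(t,x)-F'(U_0(x))|\le\eta_0$, and let $d(x)\ge\omega$. Let $h$ be bounded and continuous, and for $t>0$ let it be $C^1$ in $t$ and $C^2$ in $x$. If, for constants $A,B\ge0$,*

$$|h(0,\cdot)|\le A\rho+B,\qquad|(\mathcal L+\varepsilon d)h|\le A\rho E+\varepsilon BE^2,$$

*then $|h|\le C(A\rho+B)E$ on $[0,T]\times\mathbb R$.*

*Proof.* Let $\gamma_\pm=\theta/\theta_\pm\in(0,1)$. In the interior of $I$ define

$$\ell_\pm(s)=|s-u_\pm|,\qquad\Phi=\ell_-^{\gamma_-}\ell_+^{\gamma_+},$$

and set $\phi=\Phi(U_0)$. By (2), $\phi\asymp\rho$. On $I$ we have $|F|\asymp\ell_-\ell_+$, so $|\phi'|\le C\phi$. Also

$$-\frac{\Phi''}{\Phi}=\frac{\gamma_-(1-\gamma_-)}{\ell_-^2}+\frac{2\gamma_-\gamma_+}{\ell_-\ell_+}+\frac{\gamma_+(1-\gamma_+)}{\ell_+^2}\ge\frac{c}{F^2}.$$

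Since $U_0'=F(U_0)$, it follows that

$$F'(U_0)\phi'-\phi''=-(\Phi''F^2)(U_0)\ge c\,\phi. \tag{7}$$

Thus $b\phi'-\phi''\ge c\phi/2$ if $\eta_0$ is small. After multiplying $\phi$ by a constant, we have

$$\rho\le\phi\le C\rho,\qquad b\phi'-\phi''\ge\rho.$$

Now take the barrier

$$W=E\left(A\phi+B+B\,\frac{1-E}{\omega}\right).$$

It satisfies $0\le W\le C(A\rho+B)E$ and $W(0,\cdot)\ge A\rho+B$. Moreover

$$(\mathcal L+\varepsilon d)W\ge(\mathcal L+\varepsilon\omega)W\ge A\rho E+\varepsilon BE^2 .$$

Hence $Y=\pm h-W$ is bounded, $Y\le0$ at $t=0$, and $\mathcal LY\le0$ wherever $Y>0$.

The usual argument gives $Y\le0$. Indeed, $\Gamma=\sqrt{1+x^2}+(\|b\|_\infty+2)t$ satisfies $\mathcal L\Gamma\ge1$. If $Y$ were positive somewhere, then for small $\mu>0$ the function $Y-\mu\Gamma$ would attain a positive maximum at a point with $t>0$. At that point $0\le\mathcal L(Y-\mu\Gamma)\le-\mu$, a contradiction. ∎

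## 4. Proof of Theorem 1

### Rescaling and choice of the phase

Take $\varepsilon$ small and write $U=U_\varepsilon$. The function $\tilde u(t,x)=u(\varepsilon t,\psi_0+\varepsilon x)$ solves

$$\tilde u_t+f(\tilde u)_x=\tilde u_{xx}+\varepsilon g(\tilde u),\qquad\tilde u(0,x)=U(x)+v_0(\varepsilon x).$$

We use the standard local theory (see, for example, [L, Chapter 7]). There is a unique maximal solution in $C([0,T_*);BUC^1)\cap C^\infty((0,T_*);BUC^\infty)$. If its $W^{1,\infty}$ norm stays bounded, then $T_*=\infty$ and all its derivatives are bounded for $t\geq1$.

Let $\kappa=U(1)-U(0)$. By (4), $|\kappa|\ge c$. Define the phase $X$ by

$$X'(t)=\sigma_\varepsilon-\frac1\kappa\int_0^1\big(\tilde u(t,x+X(t))-U(x)\big)\,dx,\qquad X(0)=0. \tag{8}$$

The right-hand side is continuous, and it is globally Lipschitz in $X$ on compact subintervals of $[0,T_*)$. So $X\in C^1([0,T_*))$ is well defined.

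From now on $u(t,x)$ denotes $\tilde u(t,x+X(t))$. Set

$$v=u-U,\qquad m(t)=\int_0^1v\,dx,\qquad\beta=X'-\sigma_\varepsilon=-m/\kappa,$$

$$N(T)=\sup_{0\le t\le T}\frac1{E(t)}\left(\|v(t)\|_\infty+\Big\|\frac{v_x(t)}{\varepsilon+\rho}\Big\|_\infty\right).$$

The expression in parentheses lies between $\|v(t,\cdot/\varepsilon)\|_{\varepsilon,\theta}$ and twice that norm. The function $N$ is continuous on $[0,T_*)$, because translations act continuously on $BUC^1$.

### Three identities

Let $b=f'(u)-X'$ and $\mathcal L=\partial_t+b\,\partial_x-\partial_x^2$. The equation reads $\mathcal Lu=\varepsilon g(u)$. Differentiating in $x$ gives

$$\mathcal Lu_x=\varepsilon g'(u)u_x-f''(u)u_x^2. \tag{9}$$

The chain rule gives $\mathcal LF(u)=\varepsilon F'(u)g(u)-f''(u)u_x^2$. The quadratic terms are the same, so $J=F(u)-u_x$ satisfies

$$\mathcal LJ=\varepsilon\big(g'(u)J+H(u)\big),\qquad H=F'g-Fg'. \tag{10}$$

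Note that $H'=F''g-Fg''$ vanishes at $u_\pm$. Finally, the equation for $u$ can be written

$$u_t+J_x=(X'-\sigma_0)u_x+\varepsilon g(u). \tag{11}$$

By (3), identities (9)–(11) also hold for $U$ and $\bar J=F(U)-U'$, with $X'$ replaced by $\sigma_\varepsilon$ and $\mathcal L$ replaced by $\mathcal L-r\partial_x$, where

$$r=f'(u)-f'(U)-\beta.$$

Our main unknown is the flux perturbation

$$z=J-\bar J=F(u)-F(U)-v_x.$$

### The a priori estimate

**Proposition 3.** *There are $\eta\in(0,1]$ and $C_*\ge1$ such that, if $\varepsilon\le\eta$, $T<T_*$ and $N:=N(T)\le\eta$, then*

$$N\le C_*R,\qquad\text{where }R:=N(0)+\varepsilon N+N^2.$$

*Proof.* All estimates are on $[0,T]\times\mathbb R$. Let $\underline u(x)=u_-$ for $x<0$ and $\underline u(x)=u_+$ for $x\ge0$. Put $d=-g'(\underline u)\ge\omega$.

Identity (11) for $U$ reads $\bar J'=(\sigma_\varepsilon-\sigma_0)U'+\varepsilon g(U)$. Together with (2)–(4) and $F(u_\pm)=g(u_\pm)=0$, this gives

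$$|U-\underline u|+|U'|+|U''|+|\bar J|\le C\rho,\qquad|\bar J'|\le C\varepsilon\rho. \tag{12}$$

The definition of $N$ then gives

$$|v|+|v_x|+|z|+|\beta|+|r|\le CNE,\qquad|g'(u)+d|\le C(\rho+NE). \tag{13}$$

In particular $|b-F'(U_0)|\le C(\varepsilon+N)$. We take $\eta$ so small that Lemma 2 applies and $\varepsilon\omega\le\frac12$.

**Step 1: the flux.** Subtracting the two versions of (10) gives

$$(\mathcal L+\varepsilon d)z=\varepsilon(g'(u)+d)z+\varepsilon\big(g'(u)-g'(U)\big)\bar J+\varepsilon\big(H(u)-H(U)\big)-r\bar J'.$$

Since $H'(u_\pm)=0$, we have $|H(u)-H(U)|\le C(\rho+|v|)|v|$. Hence, by (12) and (13),

$$|(\mathcal L+\varepsilon d)z|\le C\varepsilon N\rho E+C\varepsilon N^2E^2.$$

Also $|z(0,\cdot)|\le CN(0)$. Lemma 2, with $A=C\varepsilon N$ and $B=C(N(0)+N^2)$, yields

$$|z|\le CRE. \tag{14}$$

**Step 2: the phase.** Subtracting the two versions of (11) gives

$$v_t+z_x=\beta U'+(\beta+\sigma_\varepsilon-\sigma_0)v_x+\varepsilon\big(g(u)-g(U)\big).$$

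By (4) and (13), the last two terms are $O((N^2+\varepsilon N)E)$. Integrate over $0\le x\le1$, and use (14) and $\beta\kappa=-m$. This gives

$$|m'+m|\le CRE.$$

Since $|m(0)|\le N(0)$ and $\varepsilon\omega\le\frac12$, integration in time yields

$$|m|+|\beta|\le CRE. \tag{15}$$

**Step 3: the perturbation.** Fix $t$. The definition of $z$ is an ODE in $x$:

$$v_x=F'(U_0)v+S,\qquad S=F(U+v)-F(U)-F'(U_0)v-z.$$

Here $|S|\le C(\varepsilon+|v|)|v|+|z|\le CRE$. Choose $x_0\in[0,1]$ with $v(t,x_0)=m(t)$. Since $U_0'$ solves the homogeneous equation,

$$v(t,x)=\frac{U_0'(x)}{U_0'(x_0)}\,m(t)+\int_{x_0}^x\frac{U_0'(x)}{U_0'(y)}\,S(t,y)\,dy .$$

By (2), $|U_0'(x)/U_0'(y)|\le Ce^{-\theta|x-y|}$ for all $y$ between $x_0$ and $x$. So (15) gives $|v|\le CRE$. Using the ODE and the definition of $r$, we obtain

$$|v|+|v_x|+|r|\le CRE. \tag{16}$$

**Step 4: the weighted gradient.** Let $w=v_x$. Subtracting the two versions of (9) gives

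$$\begin{aligned}(\mathcal L+\varepsilon d)w={}&\varepsilon(g'(u)+d)w-f''(u)w^2\\&+\varepsilon\big(g'(u)-g'(U)\big)U'-2f''(u)U'w-\big(f''(u)-f''(U)\big)(U')^2-rU''.\end{aligned}$$

By (12) and (16), the second line is $O(R\rho E)$. By (13) and $|w|\le N(\varepsilon+\rho)E$, the two terms on the first line are bounded by

$$C\varepsilon N\rho E+CN^2(\varepsilon+\rho)^2E^2\le CR\,(\rho E+\varepsilon^2E^2).$$

Also $|w(0,\cdot)|\le R(\rho+\varepsilon)$. Lemma 2, with $A=CR$ and $B=C\varepsilon R$, yields

$$|v_x|\le CR(\varepsilon+\rho)E.$$

Together with (16), this proves $N\le C_*R$. ∎

### Conclusion

Decrease $\eta$ so that $4C_*\eta\le1$, and set $\varepsilon_0=\eta$ and $\delta=\eta/(8C_*)$. Then $N(0)\le2\|v_0\|_{\varepsilon,\theta}\le\eta/(4C_*)$.

As long as $N(T)\le\eta$, Proposition 3 gives $N(T)\le C_*N(0)+\frac12N(T)$, and hence

$$N(T)\le2C_*N(0)\le\eta/2.$$

By continuity this holds for all $T<T_*$. The $W^{1,\infty}$ norm of the solution is therefore bounded, so the solution is global and has the stated regularity.

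Return to the original variables and set $\psi(t)=\psi_0+\varepsilon X(t/\varepsilon)$. Then $\psi'(t)-\sigma_\varepsilon=\beta(t/\varepsilon)$ and $E(t/\varepsilon)=e^{-\omega t}$. The bounds $N\le4C_*\|v_0\|_{\varepsilon,\theta}$ and $|\beta|\le CNE$ give (5). Finally, (6) follows from (5) with

$$\psi_\infty=\psi_0+\int_0^\infty(\psi'(t)-\sigma_\varepsilon)\,dt.$$

Theorem 1 is proved. ∎

## 5. A by-product: nonlinear viscosity

Let $D\in C^\infty(\mathbb R)$ be positive, and consider

$$u_t+f(u)_x=\varepsilon(D(u)u_x)_x+g(u). \tag{17}$$

Keep the hypotheses on $f$ and $g$. Now define $U_0$ by $D(U_0)U_0'=F(U_0)$, set $\theta_\pm=|F'(u_\pm)|/D(u_\pm)$, and replace $U_\varepsilon''$ in (3) by $(D(U_\varepsilon)U_\varepsilon')'$.

We take smooth data so that the classical existence theory applies directly [LSU, Chapter V]. For data in $BUC^\infty$, it gives a unique solution with all derivatives bounded on compact time intervals, and this solution continues as long as it stays bounded.

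**Theorem 4.** *With these definitions, waves satisfying (3)–(4) exist, and Theorem 1 holds for (17) and all $v_0\in BUC^\infty$ with $\|v_0\|_{\varepsilon,\theta}\le\delta$. The constants do not depend on higher derivatives of $v_0$.*

*Proof.* Section 2 applies with $G=Dg/F$. In Section 4, keep the phase (8) and set

$$\mathcal Lh=h_t+bh_x-(D(u)h_x)_x,\qquad p=D(u)u_x,\qquad J=F(u)-p.$$

Likewise set $\bar p=D(U)U'$, $\bar J=F(U)-\bar p$ and $z=J-\bar J$. Identity (11) is unchanged. With $k=(Dg)'/D$, the relation $p_t=(D(u)u_t)_x$ and the chain rule replace (9) and (10) by

$$\mathcal Lp=\varepsilon k(u)p-\frac{f''(u)}{D(u)}p^2,\qquad\mathcal LJ=\varepsilon\big(k(u)J+H(u)\big),\qquad H=F'g-Fk.$$

Since $k=g'+gD'/D$, we still have $k(u_\pm)=g'(u_\pm)$ and $H'(u_\pm)=0$. The profile equation gives (12), and also $|\bar J''|\le C\varepsilon\rho$ and $|\bar p|+|\bar p'|+|\bar p''|\le C\rho$.

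In Lemma 2, inequality (7) becomes

$$F'(U_0)\phi'-(D(U_0)\phi')'=-(\Phi''F^2/D)(U_0)\ge c\phi.$$

The left-hand side differs from $\mathcal L\phi$ by $O((\varepsilon+N)\phi)$, because $|\phi'|+|\phi''|\le C\phi$. So the lemma holds with the same barrier and a larger coefficient of $t$ in $\Gamma$.

The four steps change as follows.

1. Replace $g'$ by $k$. The equation for $z$ gains the term $\big((D(u)-D(U))\bar J'\big)_x=O(\varepsilon N\rho E)$. So (14) holds.

2. This step is unchanged.

3. Use $u_x=(F(u)-J)/D(u)$, together with $\bar J=O(\varepsilon)$, which follows from (4). We get $v_x=(F/D)'(U_0)v+O(RE)$. Again $U_0'$ solves the homogeneous equation, so (16) holds.

4. Take $w=p-\bar p=D(u)v_x+O(\rho|v|)$, and replace $g',f'',U',U''$ by $k,f''/D,\bar p,\bar p'$. The equation gains the term $\big((D(u)-D(U))\bar p'\big)_x$, which is $O(R\rho E)$ by (16). Hence $|w|\le CR(\varepsilon+\rho)E$, and by (16) the same bound holds for $v_x$.

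Proposition 3 follows, and the conclusion is unchanged. ∎
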